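\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{nota}{Notations}
\newtheorem{rmq}[thm]{Remark}
\newtheorem{ex}[thm]{Examples}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\Fp{{\mathbb F}_p}
\def\Fq{{\mathbb F}_q}
\def\U{\mathcal U}
\def\Sy{\mathcal S}
\def\GL{\mathrm{GL}}
\def\Sp{\mathrm{Sp}}
\def\M{\mathrm M}
\def\St{\mathrm{St}}
\def\Fr{\mathrm{Fr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\gr}{gr}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{\lambda}}

\title[The Carlisle--Kuhn conjecture]{The Carlisle--Kuhn conjecture on injective unstable modules and Harish-Chandra induction}
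\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The direct summands of the cohomology of elementary abelian $p$-groups span a ring under tensor product. It is also the ring of projective modular representations of the groups $\GL_n(\Fp)$ under induction. Carlisle and Kuhn conjectured that it is a polynomial ring over $\Z$, and P\'erennou proved this after extending scalars to characteristic zero. We prove the conjecture over $\Z$, for every finite field, and identify the indecomposables with explicit rings of cyclotomic invariants. Division by the Steinberg module turns the product into Harish-Chandra induction. This is given by a formula in the map $x\mapsto x^q$, which we study by deforming the map. The method also applies to the finite symplectic groups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
Let $q$ be a power of a prime $p$. Write $\GL_n$ for $\GL_n(\Fq)$ and $V_n$ for its natural module. Let $K_n$ be the Grothendieck group of finitely generated projective $\Fq[\GL_n]$-modules. The product
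\[
P\cdot P':=\Ind_{\GL_a\times\GL_b}^{\GL_{a+b}}(P\boxtimes P')
\]
makes $K:=\bigoplus_{n\geq0}K_n$ a commutative graded ring.

For $q=p$ this ring has a topological meaning. Let $\U$ be the category of unstable modules over the mod $p$ Steenrod algebra. Its indecomposable reduced injective objects are the indecomposable summands of the modules $H^*V_n$ \cite{LS89}. Their finite direct sums have a Grothendieck ring $K(\U)$, whose product is the tensor product. The assignment
\[
P\mapsto M_P:=\Hom_{\GL_n}(P,H^*V_n)
\]
is a ring isomorphism $K\to K(\U)$. This follows from the work of Harris and Kuhn \cite{HK88}, and we recall the argument in Section \ref{U:subsection}.

In their study of smash products of stable summands of $B(\Z/p)^n_+$, Carlisle and Kuhn \cite{CK89} conjectured that this ring is polynomial; see also \cite{PerThesis}. P\'erennou \cite{Per19} showed that $\C\otimes K$ is a polynomial algebra, with generators related to Deligne--Lusztig characters. To our knowledge the integral statement has remained open. What has to be shown is that the indecomposables of $K$ have no torsion, and this cannot be seen after tensoring with $\C$.

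\subsection{Main result}
Let
\[
N_n:=\frac1n\sum_{k\mid n}\mu(n/k)(q^k-1)
\]
be the number of monic irreducible polynomials of degree $n$ in $\Fq[x]$ other than $x$.

\begin{thm}\label{main}
For every prime power $q$, the ring $K$ is a polynomial ring over $\Z$ with $N_n$ generators in degree $n$, for $n\geq1$. The generators can be chosen to be classes of projective modules.
\end{thm}

\begin{cor}\label{unstable}
Let $q=p$. There are reduced injective unstable modules $E_{n,i}$, for $n\geq1$ and $1\leq i\leq N_n$, such that
\[
K(\U)=\Z[E_{n,i}]
\]
is a polynomial ring on their classes. Give $E_{n,i}$ weight $n$. Then the monomials of weight at most $m$ form a basis of the subgroup spanned by the summands of $H^*V_m$.
\end{cor}

The closest integral result that we know is due to Hutchinson, Marsh and Strickland \cite{HMS19}. They prove that the Morava $E$-theory of the groups $\GL_n$ is polynomial under the transfer product, at odd primes dividing $q-1$, and they describe its indecomposables as a ring. At height one their ring is closely related to one of the local factors of Section \ref{local:subsection}. Theorem \ref{main} requires all primes, including $2$, with no congruence condition on $q$. Our proof is algebraic and does not use theirs. The idea of studying indecomposables as the quotient of a ring by a transfer ideal goes back to Strickland \cite{Str98}.

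\subsection{}
The argument has three steps, of which the first is taken from Franjou, Nguyen and Schwartz \cite{FHS16}. They compute Lannes' functor on $M_P$ in terms of the Harish-Chandra restriction of $P$. By comparing Brauer characters, they show that on modules $\St_n\otimes X$ this operation becomes ordinary restriction of $X$ \cite[Theorems 1.10 and 1.12, Lemma 4.2]{FHS16}. We use the adjoint form of this exchange, for all maximal Levi subgroups.

Let $R_n$ be the Grothendieck ring of all finite-dimensional $\Fq[\GL_n]$-modules. For $a+b=n$, let $\HC_a\colon R_a\otimes R_b\to R_n$ be Harish-Chandra induction. The sum $D_n$ of the images of the $\HC_a$, for $0<a<n$, is an ideal of $R_n$.

\begin{prop}\label{steinberg}
Tensoring with the Steinberg modules is a ring isomorphism from $\bigoplus_n R_n$, with Harish-Chandra induction as product, to $K$. In particular, the group $Q_nK$ of indecomposables of degree $n$ is isomorphic to $R_n/D_n$ as an $R_n$-module.
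\end{prop}

The second step is a formula for $D_n$. Let $\Sy_n$ be the ring of symmetric polynomials in $x_1,\dots,x_n$, and put $\Sy_{a,b}=\Sy_a\otimes\Sy_b$. For a polynomial $\varphi$ in one variable, define an $\Sy_n$-linear map $\tau_a\colon\Sy_{a,b}\to\Sy_n$ by
\begin{equation}\label{tau}
\tau_a(h)=\sum_{\substack{A\subset\{1,\dots,n\}\\ |A|=a}}h(x_A;x_{A^c})\prod_{i\in A,\ j\notin A}\frac{x_i-\varphi(x_j)}{x_i-x_j}.
\end{equation}
The sum is a polynomial, because its product with the Vandermonde determinant is an alternating polynomial. Let $I_n(\varphi)\subset\Sy_n$ be the sum of the images of the $\tau_a$, for $0<a<n$. It is an ideal, and its formation commutes with change of coefficients.

\begin{prop}\label{formula}
For $\varphi=x^q$, the surjections $\Sy_n\to R_n$ given by $e_i\mapsto\Lambda^iV_n$ carry $\tau_a$ to $\HC_a$. Hence $D_n$ is the image of $I_n(x^q)$.
\end{prop}

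Formula \eqref{tau} makes sense for every $\varphi$, so we can deform the Frobenius map. This is the third step, and the main new point. For a generic map with a fixed point, we compute $\Sy_n/I_n$ near that point in terms of orbits of period $n$. Specializing gives a bound that holds in every characteristic. We write $i_z(\psi)$ for the multiplicity of $z$ as a root of $\psi(x)-x$.

\begin{prop}\label{bound}
Let $F$ be a field, let $\psi\in F[x]$ have degree at least $2$, let $z\in F$ be a fixed point of $\psi$, and let $n\geq2$. Every finite-dimensional quotient ring of $(F\otimes\Sy_n)/I_n(\psi)$ supported at the point $(z,\dots,z)$ has dimension at most
\[
\frac1n\sum_{k\mid n}\mu(n/k)\,i_z(\psi^{\circ k}).
\]
\end{prop}

Summed over the periodic orbits of $x\mapsto x^q$, these bounds give exactly $N_n$. Theorem \ref{main} then follows by comparing ranks.

\subsection{Generators}
Call $s\in\GL_n$ \emph{elliptic} if its characteristic polynomial is irreducible. Let $\Psi_n$ be the product of the cyclotomic polynomials $\Phi_r$ such that $q$ has order $n$ modulo $r$, and put $A_n=\Z[x]/(\Psi_n)$. The cyclic group $C_n$ acts on $A_n$ by $x\mapsto x^q$. Its orbits on the complex roots of $\Psi_n$ are free, and they correspond to the $N_n$ elliptic conjugacy classes. Thus the elements of $A_n^{C_n}$ are functions on these classes.

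\begin{thm}\label{elliptic}
Restriction of Brauer characters to the elliptic classes induces isomorphisms
\[
R_n/D_n\cong A_n^{C_n}\qquad\text{and}\qquad Q_nK\cong A_n^{C_n}.
\]
A homogeneous family in $K$ is therefore a system of polynomial generators if and only if, for each $n$, its members of degree $n$ restrict to a $\Z$-basis of $A_n^{C_n}$.
\end{thm}

\begin{cor}\label{induction}
Below, $L$ runs over the subgroups $\GL_a\times\GL_{n-a}$ with $0<a<n$.
\begin{enumerate}
\item An element of $K_n$ is an integer combination of modules induced from projective $L$-modules if and only if its Brauer character vanishes on the elliptic elements.
\item Consider a class function on the non-elliptic $p$-regular elements of $\GL_n$. If its restriction to each $L$ is a virtual Brauer character, then it extends to a virtual Brauer character of $\GL_n$.
\item The ring $K$ is generated by the modules $\St_n\otimes S^jV_n$, for $n\geq1$ and $0\leq j\leq n(N_n-1)$.
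\end{enumerate}
\end{cor}

We do not have a closed formula for a basis of $A_n^{C_n}$ for all $n$. For given $n$ and $q$, finding one is a finite lattice computation.

\begin{ex}\label{examples}
Let $q=2$. The following modules can be taken as the generators of degree at most $4$.
\begin{enumerate}
\item In degrees $1$ and $2$: $\St_1$ and $\St_2$.
\item In degree $3$: $\St_3$ and $\St_3\otimes V_3$.
\item In degree $4$: $\St_4$, $\St_4\otimes V_4$ and $\St_4\otimes\Lambda^2V_4$.
\end{enumerate}
\end{ex}

\begin{rmq}\label{tori}
The projective modules induced from maximal tori are, up to sign, the products of the Steinberg character with the Deligne--Lusztig characters. They generate $\Q\otimes K$, but in general they do not generate $K$. See Section \ref{examples:subsection}.
\end{rmq}

The proof of Theorem \ref{main} extends from $x^q$ to any monic polynomial of degree at least two (Theorem \ref{general}). For Chebyshev polynomials this gives:

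\begin{thm}\label{symplectic}
For every prime power $q$, the Grothendieck groups of projective $\Fq[\Sp_{2n}(\Fq)]$-modules, with product given by induction from $\Sp_{2a}(\Fq)\times\Sp_{2b}(\Fq)$, form a polynomial ring over $\Z$. It has $\frac1n\sum_{k\mid n}\mu(n/k)q^k$ generators in degree $n$.
\end{thm}

\begin{nota}
We write $\mu$ for the M\"obius function and $\psi^{\circ k}$ for the $k$-th iterate of $\psi$. The elementary and complete symmetric polynomials are $e_i$ and $h_j$. The ring $\Sy_n=\Z[e_1,\dots,e_n]$ is graded by the degree in the variables $x_i$, and $\Sy_n^{\geq N}$ is the ideal spanned by the homogeneous elements of degree at least $N$.

For a connected graded algebra $\mathcal A$, we put $Q_n\mathcal A=\mathcal A_n/\sum_{0<a<n}\mathcal A_a\mathcal A_{n-a}$.

Modules are left modules; matrices act on $H^*V_n$ through their transposes. We write $X(s)$ for the Brauer character of $X$ at a $p$-regular, that is semisimple, element $s$. Brauer characters determine classes in $R_n$, determine projective modules up to isomorphism, and span the class functions on $p$-regular elements \cite[Part III]{Ser77}.
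\end{nota}

\section{Harish-Chandra induction, proof of \ref{steinberg} and \ref{formula}}

We use two classical theorems.
\begin{itemize}
\item (Steinberg \cite{Ste63}; see \cite{Hum06}.) The simple modules of $\Fq[\GL_n]$ and of $\Fq[\Sp_{2n}(\Fq)]$ are absolutely simple, and are restrictions of rational representations of the algebraic group. For $n\geq1$ their numbers are $q^n-q^{n-1}$ and $q^n$ respectively.
\item (Lusztig \cite{Lus76}.) The map $R_n\to K_n$, $X\mapsto\St_n\otimes X$, is bijective.
\end{itemize}

\subsection{Proof of Proposition \ref{steinberg}}
Let $L=\GL_a\times\GL_b$, let $\St_L=\St_a\boxtimes\St_b$, and let $X$ be an $L$-module. By Lusztig's theorem it is enough to prove that
\begin{equation}\label{twist}
\Ind_L^{\GL_n}(\St_L\otimes X)\cong\St_n\otimes\HC_a(X).
\end{equation}
For ordinary characters this identity is classical \cite[Chapter 12]{DM91}. Both sides are projective, so we compare Brauer characters.

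Let $s$ be semisimple, with characteristic polynomial $\prod_\pi\pi^{m_\pi}$ over $\Fq$, and put $q_\pi=q^{\deg\pi}$. By \cite[Corollary 9.3]{DM91},
\begin{equation}\label{Stvalue}
\St_n(s)=(-1)^{n-\sum m_\pi}\prod_\pi q_\pi^{\binom{m_\pi}{2}}.
\end{equation}
For an $s$-stable subspace $W$ of dimension $b$, let $s_W\in L$ represent the action of $s$ on $(V_n/W,W)$. Then $\HC_a(X)(s)=\sum_WX(s_W)$.

Let $a_\pi$ and $b_\pi$ be the multiplicities of $\pi$ in $V_n/W$ and in $W$. The number of $s$-stable complements of $W$ is $\prod_\pi q_\pi^{a_\pi b_\pi}$. The character of the left-hand side of \eqref{twist} is a sum over $s$-stable decompositions of $V_n$, so it equals
\[
\sum_W\Big(\prod_\pi q_\pi^{a_\pi b_\pi}\Big)\St_L(s_W)\,X(s_W).
\]
By \eqref{Stvalue}, the coefficient of each $X(s_W)$ is $\St_n(s)$. This proves \eqref{twist}.\qed

\subsection{The ring $R_n$}
Let $\varphi\in\Z[x]$ be monic of degree $q\geq2$. In this definition and the next lemma, $q$ need not be a prime power. Put
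\[
R_n(\varphi)=\Sy_n\big/\big(e_i(\varphi(x_1),\dots,\varphi(x_n))-e_i\ :\ 1\leq i\leq n\big).
\]
The inclusion $\Sy_{a+b}\subset\Sy_{a,b}$ induces ring maps
\[
\Delta_{a,b}\colon R_{a+b}(\varphi)\to R_a(\varphi)\otimes R_b(\varphi).
\]
Their transposes make $K(\varphi):=\bigoplus_n\Hom(R_n(\varphi),\Z)$ a commutative graded ring.

\begin{lem}\label{free}
The group $R_n(\varphi)$ is free of rank $q^n$. For each field $F$, the algebra $F\otimes R_n(\varphi)$ is a complete intersection.
\end{lem}

\begin{proof}
The leading forms of the relations are the $e_i(x_1^q,\dots,x_n^q)$. Over any field their only common zero is the origin, so they form a regular sequence. The quotient of $\Sy_n$ by these forms therefore has Hilbert series $\prod_i(1-t^{qi})/(1-t^i)$ over every field. So it is $\Z$-free of rank $q^n$.

Homogeneous lifts of a basis span $R_n(\varphi)$, by induction on the degree. They are independent over each field, because relations whose leading forms are a regular sequence generate an ideal whose ideal of leading forms is generated by these forms. The second assertion holds because there are $n$ relations on $n$ generators.
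\end{proof}

\begin{lem}\label{presentation}
For $n\geq1$, the assignment $e_i\mapsto\Lambda^iV_n$ identifies $R_n$ with $R_n(x^q)[e_n^{-1}]$, which is a direct factor of the ring $R_n(x^q)$. Restriction to $\GL_a\times\GL_b$ corresponds to $\Delta_{a,b}$.
\end{lem}

\begin{proof}
In $R_n(x^q)$ we have $e_n^q=e_n$, so $e_n^{q-1}$ is idempotent. It splits the ring as the product of $R_n(x^q)[e_n^{-1}]$ and $R_n(x^q)/(e_n)=R_{n-1}(x^q)$. The first factor is thus free of rank $q^n-q^{n-1}$.

The eigenvalues of an element of $\GL_n$ are permuted by the $q$-th power map. So the relations hold on Brauer characters, and we obtain a ring map $R_n(x^q)[e_n^{-1}]\to R_n$. By Steinberg's theorem it is surjective and its target is free of the same rank. Hence it is bijective. The last assertion is clear.
\end{proof}

The pairing $\langle P,X\rangle=\dim(P\otimes X)^{\GL_n}$ between $K_n$ and $R_n$ is perfect, since simple modules are absolutely simple. It satisfies $\langle P\otimes Y,X\rangle=\langle P,Y\otimes X\rangle$, and it makes induction the transpose of restriction. Thus
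\begin{equation}\label{dual}
K=\bigoplus_{n\geq0}\Hom(R_n,\Z)\subset K(x^q)
\end{equation}
as graded rings, and the identification respects the $R_n$-module structure in degree $n$.

\subsection{Proof of Proposition \ref{formula}}
Formulas of this kind are classical for Deligne--Lusztig characters \cite{Jan81}. We give a direct proof.

Let $Y$ be the Grassmannian of $b$-dimensional subspaces of $V_n$, as a scheme over $\Fq$. Let $\mathcal W$ be its tautological subbundle, $\mathcal Q$ its quotient bundle, and $\Fr$ its Frobenius map. The composite
\[
\Fr^*\mathcal W\longrightarrow V_n\otimes\mathcal O_Y\longrightarrow\mathcal Q
\]
is a section of a bundle of rank $ab=\dim Y$. It is equivariant for the finite group $\GL_n$. Its zero scheme is the fixed scheme of $\Fr$, which is the finite reduced scheme $Y(\Fq)$. So the Koszul complex $\Lambda^\bullet(\Fr^*\mathcal W\otimes\mathcal Q^\vee)$ is a $\GL_n$-equivariant resolution of $\mathcal O_{Y(\Fq)}$.

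Let $X$ be a rational representation of the Levi subgroup, and let $h$ be its character. We let $x_1,\dots,x_a$ correspond to $\mathcal Q$ and the other variables to $\mathcal W$. The sections over $Y(\Fq)$ of the bundle associated with $X$ form the module $\HC_a(X)$. By the resolution, its class in $R_n$ is the Euler characteristic of the virtual homogeneous bundle with character
\[
h\prod_{i\leq a<j}(1-x_j^q/x_i).
\]
Weyl's formula for Euler characteristics holds in all characteristics \cite[II.5.10]{Jan03}. It gives
\[
\HC_a(X)=\sum_{|A|=a}h(x_A;x_{A^c})\prod_{i\in A,\ j\notin A}\frac{1-x_j^q/x_i}{1-x_j/x_i}=\tau_a(h).
\]
Characters of polynomial representations span $\Sy_{a,b}$, which maps onto $R_a\otimes R_b$. The proposition follows.\qed

\section{Proof of Proposition \ref{bound}}

Formula \eqref{tau} is compatible with replacing $\psi(x)$ by $\psi(x+z)-z$ and translating the variables. So we may assume that $z=0$. Let $r=\deg\psi$. We work with the generic polynomial
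\[
\xi(x)=\lambda x+c_2x^2+\dots+c_rx^r\qquad\text{over}\qquad B=\Z[\lambda,c_2,\dots,c_r],
\]
and specialize it to $\psi$ at the end. In this section $\Sy_n$ stands for $B\otimes\Sy_n$, the ring $B$ has degree $0$, and $I_n=I_n(\xi)$. We fix $n\geq2$ and put
\[
\overline B=B/(\Phi_n(\lambda)).
\]
This is a domain, in which $\lambda$ is a primitive $n$-th root of unity.

\subsection{Initial forms}
By the \emph{initial form} of a polynomial or a power series we mean its nonzero homogeneous component of lowest degree.

\begin{lem}\label{gauss}
The Gaussian binomial coefficients $\qbin na$, for $0<a<n$, generate the ideal $(\Phi_n(\lambda))$ of $\Z[\lambda]$.
\end{lem}

\begin{proof}
We have
\[
\qbin na=\prod_{d\geq2}\Phi_d(\lambda)^{\lfloor n/d\rfloor-\lfloor a/d\rfloor-\lfloor(n-a)/d\rfloor}.
\]
The exponent is $1$ for $d=n$, and it is $0$ if $d>n$ or if $d$ divides $a$.

Suppose that a maximal ideal $\mathfrak m$ contains all the quotients $\qbin na/\Phi_n(\lambda)$. Its residue field is finite, say of characteristic $\ell$. The quotients have constant term $1$, so $\lambda$ is nonzero in this field; let $u$ be its multiplicative order. Then $\Phi_d(\lambda)\in\mathfrak m$ only if $d=u\ell^j$ for some $j\geq0$.

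Let $a$ be the largest element of $\{1,u,u\ell,u\ell^2,\dots\}$ that is smaller than $n$. Every $d=u\ell^j<n$ divides $a$. So no cyclotomic factor of $\qbin na/\Phi_n(\lambda)$ lies in $\mathfrak m$, a contradiction.
\end{proof}

\begin{lem}\label{initial}
The elements $\Phi_n(\lambda),e_1,\dots,e_{n-1}$ are initial forms of elements of $I_n$.
\end{lem}

\begin{proof}
For $A\subset\{1,\dots,n\}$ put $\kappa_A=\prod_{i\in A,\,j\notin A}(x_i-\lambda x_j)/(x_i-x_j)$. Up to terms of higher degree, $\tau_a(1)$ and $\tau_a(x_1\cdots x_a)$ are the left-hand sides of the identities
\[
\sum_{|A|=a}\kappa_A=\qbin na,\qquad\sum_{|A|=a}\kappa_A\prod_{i\in A}x_i=e_a.
\]
These are standard in the theory of Hall--Littlewood polynomials \cite[III.1--2]{Mac95}, and can be checked as follows.

The two sums are symmetric polynomials, homogeneous of degrees $0$ and $a$. Each $\kappa_A$ stays bounded when one variable tends to infinity. So the second sum has degree at most one in each variable, and it is a multiple of $e_a$. Now let $x_1\gg\dots\gg x_n>0$. Then $\kappa_A$ tends to $\lambda^v$, where $v$ counts the pairs $i>j$ with $i\in A$ and $j\notin A$. Hence the first sum is the Gaussian coefficient, and the second is asymptotic to $x_1\cdots x_a$.

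The lemma now follows from Lemma \ref{gauss}.
\end{proof}

\subsection{The generic periodic orbit}
Put $f_k=\xi^{\circ k}(x)-x$. The \emph{dynatomic polynomial} of $\xi$ is
\[
\Theta_n=\prod_{k\mid n}f_k^{\,\mu(n/k)}.
\]
The next lemma is well known; see \cite{MP94}.

\begin{lem}\label{dynatomic}
The fraction $\Theta_n$ lies in $B[x]$, it divides $f_n$, and $\Theta_n(0)=\Phi_n(\lambda)$.
\end{lem}

\begin{proof}
Since $f_{k+l}\equiv f_l\pmod{f_k}$, the ideal $(f_k,f_l)$ is generated by $f_{\gcd(k,l)}$. Let $\pi$ be a prime element of the factorial ring $B[x]$. For $j\geq1$, the set of $k$ such that $\pi^j$ divides $f_k$ is closed under multiples and greatest common divisors. So it is either empty or the set of multiples of an integer $k_j$.

By M\"obius inversion, the exponent of $\pi$ in $\Theta_n$ is the number of $j$ with $k_j=n$. It is therefore nonnegative and at most the exponent of $\pi$ in $f_n$.

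Finally, $f_k=(\lambda^k-1)x+\cdots$ and $\sum_{k\mid n}\mu(n/k)=0$. This gives the value at $0$.
\end{proof}

Let $\Omega=B[[x]]/(\Theta_n)$, filtered by the powers of $x$. Since $B$ is a domain, the initial forms of the multiples of $\Theta_n$ are the nonzero homogeneous multiples of $\Phi_n(\lambda)$. Hence
\[
\gr\Omega=\overline B[x].
\]
The ring $\Omega$ is noetherian and $x$ lies in its Jacobson radical, so the filtration is separated. As $\gr\Omega$ is a domain, so is $\Omega$.

Put $y_i=\xi^{\circ(i-1)}(x)\in\Omega$ for $1\leq i\leq n$. The initial forms $\lambda^{i-1}x$ are distinct, so the $y_i$ are distinct. Since $\Theta_n$ divides $f_n$, we have $\xi(y_i)=y_{i+1}$, with indices taken modulo $n$. Define
\[
\theta\colon\Sy_n\to\Omega,\qquad\theta(g)=g(y_1,\dots,y_n).
\]

\begin{lem}\label{kills}
We have $\theta(I_n)=0$.
\end{lem}

\begin{proof}
We may evaluate \eqref{tau} term by term in the fraction field of $\Omega$. For each nonempty proper subset $A$ of $\Z/n$ there is a $j\notin A$ with $j+1\in A$. The term indexed by $A$ then contains the factor $y_{j+1}-\xi(y_j)=0$.
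\end{proof}

\subsection{End of the proof}
Let $N=nM$ with $M\geq1$, and put $C=\Sy_n/(I_n+\Sy_n^{\geq N})$. By Lemma \ref{kills} there is a $B$-linear map
\begin{equation}\label{keymap}
C^{\oplus n}\longrightarrow\Omega/x^N\Omega=B[x]/(\Theta_n,x^N),\qquad(g_0,\dots,g_{n-1})\mapsto\sum_{j=0}^{n-1}\theta(g_j)\,x^j.
\end{equation}
We claim that it is bijective.

Filter $C$ by the images of the $\Sy_n^{\geq d}$, and shift the filtration of the $j$-th summand by $j$. Then \eqref{keymap} is a filtered map, and both filtrations are finite. By Lemma \ref{initial}, $\gr C$ is a quotient of $\overline B[e_n]/(e_n^M)$. So the graded module of the source is spanned over $\overline B$ by the elements $e_n^i$ of the $j$-th summand, for $0\leq i<M$ and $0\leq j<n$.

The initial form of $\theta(e_n)$ is $\lambda^{n(n-1)/2}x^n=\pm x^n$. So these elements are sent to the monomials $\pm x^{ni+j}$, which form a $\overline B$-basis of $\overline B[x]/(x^N)$. The graded map sends a spanning family to a basis. It is therefore bijective, and the claim follows.

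Now tensor \eqref{keymap} with $F$, along the map $B\to F$ that sends $\xi$ to $\psi$. The polynomials $\psi^{\circ k}(x)-x$ are nonzero. So the image $\overline\Theta_n$ of $\Theta_n$ is their M\"obius product, and it vanishes at $0$ to order $\sum_{k\mid n}\mu(n/k)i_0(\psi^{\circ k})$. We obtain
\[
n\dim_F(F\otimes_BC)=\dim_FF[x]/(\overline\Theta_n,x^N)\leq\sum_{k\mid n}\mu(n/k)\,i_0(\psi^{\circ k}).
\]
Every quotient as in Proposition \ref{bound} is a quotient of $F\otimes_BC$ for $M$ large. This proves the proposition.\qed

\section{Periodic points, proof of \ref{main} and \ref{unstable}}

\subsection{Local factors}\label{local:subsection}
Let $F$ be an algebraically closed field, and let $\varphi\in\Z[x]$ be monic of degree at least $2$. For a monic polynomial $f=\prod_i(T-x_i)$ put $\varphi_*f=\prod_i(T-\varphi(x_i))$. Its coefficients are universal polynomials in those of $f$, so $\varphi_*f$ is defined for monic $f$ over any ring. The operation $\varphi_*$ is multiplicative and compatible with composition.

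The algebra $F\otimes R_n(\varphi)$ represents the functor of monic polynomials $f$ of degree $n$ with $\varphi_*f=f$. The maps $\Delta_{a,b}$ represent multiplication of polynomials.

Let $z\in F$ be a fixed point of $\varphi$. Write $R_m(\varphi;z)$ for the local factor of $F\otimes R_m(\varphi)$ at $(T-z)^m$. The duals of these rings form a graded subalgebra
\[
K(\varphi;z)=\bigoplus_{m\geq0}\Hom_F(R_m(\varphi;z),F)\subset F\otimes K(\varphi).
\]
The only monic factors of $(T-z)^m$ over $F$ are powers of $T-z$. Hence $Q_mK(\varphi;z)$ is the localization at $(T-z)^m$ of the $R_m(\varphi)$-module $F\otimes Q_mK(\varphi)$.

\begin{lem}\label{tensor}
Choose a point $z_c$ in each periodic orbit $c\subset F$ of $\varphi$. There is an isomorphism of graded algebras
\[
F\otimes K(\varphi)\cong\bigotimes_cK(\varphi^{\circ|c|};z_c),
\]
where degree $m$ of the factor indexed by $c$ is placed in degree $m|c|$. For $\varphi=x^q$, the subalgebra $F\otimes K$ of \eqref{dual} is the product of the factors with $c\neq\{0\}$.
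\end{lem}

\begin{proof}
The schemes involved are finite over $F$, so it suffices to describe their points in finite-dimensional local $F$-algebras. Over such an algebra, Hensel's lemma factors a monic polynomial uniquely as $f=\prod_{z\in F}f_z$, where $f_z$ is monic and reduces to a power of $T-z$. The polynomial $\varphi_*f_z$ reduces to a power of $T-\varphi(z)$.

If $\varphi_*f=f$, then $\varphi$ maps the finite set $\{z:f_z\neq1\}$ onto itself. So this set is a union of periodic orbits, and $f_{\varphi(z)}=\varphi_*f_z$ for each of its elements. Therefore $f$ is determined by the polynomials $g_c=f_{z_c}$, and $g_c$ is fixed by $(\varphi^{\circ|c|})_*$.

Conversely, take any such family $(g_c)$, with almost all $g_c$ equal to $1$. It arises from
\[
f=\prod_c\prod_{0\leq i<|c|}(\varphi^{\circ i})_*g_c.
\]
This bijection is natural and multiplicative. Passing to the duals of the coordinate rings gives the isomorphism. Inverting $e_n$ keeps exactly the components on which $f_0=1$, which gives the last assertion.
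\end{proof}

The inequality that we need, for a fixed point $z$ of $\psi$, is
\begin{equation}\label{star}
\dim_FQ_mK(\psi;z)\leq\frac1m\sum_{j\mid m}\mu(m/j)\,i_z(\psi^{\circ j}).
\end{equation}
For $m=1$ it is always an equality, because $R_1(\psi)=\Z[x]/(\psi(x)-x)$.

\begin{lem}\label{sum}
Let $Z\subset F$ be a union of periodic orbits of $\varphi$, and let $\mathcal A_Z$ be the product of the corresponding factors in Lemma \ref{tensor}. Suppose that, for each $z\in Z$ of exact period $d$, inequality \eqref{star} holds for $\psi=\varphi^{\circ d}$ and all $m$. Then
\[
\dim_FQ_n\mathcal A_Z\leq\frac1n\sum_{k\mid n}\mu(n/k)\sum_{z\in Z}i_z(\varphi^{\circ k}).
\]
\end{lem}

\begin{proof}
The indecomposables of a tensor product are the direct sum of those of the factors. An orbit $c$ of length $d$ contributes in degree $n$ only if $n=md$ for some $m$. Its contribution does not depend on the choice of $z_c$, so we may average \eqref{star} over $z\in c$. The contribution is then at most
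\[
\frac1{md}\sum_{z\in c}\sum_{j\mid m}\mu(m/j)\,i_z(\varphi^{\circ dj})=\frac1n\sum_{z\in c}\sum_{k\mid n}\mu(n/k)\,i_z(\varphi^{\circ k}),
\]
since $i_z(\varphi^{\circ k})=0$ unless $d$ divides $k$. For the same reason, the right-hand side is zero when $d$ does not divide $n$. Summing over $c$ proves the lemma.
\end{proof}

\begin{lem}\label{count}
Let $\mathcal A$ be a connected commutative graded ring whose components are free abelian groups of finite rank. Suppose that its Hilbert series is $\prod_n(1-t^n)^{-\nu_n}$, and that $\dim_F(F\otimes Q_n\mathcal A)\leq\nu_n$ for all $n$ and all algebraically closed fields $F$. Then $\mathcal A$ is a polynomial ring with $\nu_n$ generators in degree $n$.
\end{lem}

\begin{proof}
The finitely generated group $Q_n\mathcal A$ has dimension at most $\nu_n$ modulo every prime, so it is generated by $\nu_n$ elements. Lifting them gives a surjection onto $\mathcal A$ from a polynomial ring with the same Hilbert series. A surjection between free abelian groups of the same finite rank is bijective.
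\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $\varphi=x^q$, let $F$ be algebraically closed, and let $Z$ be the set of nonzero periodic points of $\varphi$ in $F$. Take $z\in Z$ of exact period $d$, and put $\psi=\varphi^{\circ d}=x^{q^d}$.

We apply Propositions \ref{steinberg} and \ref{formula}, with Lemma \ref{presentation} and \eqref{dual}, to the general linear groups over the field with $q^d$ elements. They identify the indecomposables of degree $m$, as an $R_m(\psi)$-module, with the quotient of $R_m(\psi)[e_m^{-1}]$ by $I_m(\psi)$. Tensor with $F$ and localize at $(T-z)^m$, where $e_m$ is invertible. This gives
\[
Q_mK(\psi;z)\cong R_m(\psi;z)/I_m(\psi)R_m(\psi;z).
\]
Proposition \ref{bound} applies to the right-hand side, so \eqref{star} holds.

The polynomial $x^{q^k}-x$ has $q^k-1$ nonzero roots in $F$, counted with multiplicity. So Lemmas \ref{tensor} and \ref{sum} give
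\[
\dim_F(F\otimes Q_nK)\leq\frac1n\sum_{k\mid n}\mu(n/k)(q^k-1)=N_n.
\]
On the other hand, the Hilbert series of $K$ is
\[
\frac{1-t}{1-qt}=\prod_{n\geq1}(1-t^n)^{-N_n},
\]
where the equality expresses unique factorization in $\Fq[x]$. By Lemma \ref{count}, $K$ is polynomial.

In degree one, the characters of $\GL_1$ can be taken as generators. For $n\geq2$, the regular representation of $\GL_n$ is the product of those of $\GL_1$ and $\GL_{n-1}$, and it contains every indecomposable projective. Adding a large multiple of it to a generator gives the class of a module and does not change its image in $Q_nK$.\qed

\subsection{Proof of Corollary \ref{unstable}}\label{U:subsection}
Let $q=p$. The K\"unneth formula and Frobenius reciprocity give $M_{P\cdot P'}\cong M_P\otimes M_{P'}$. It remains to see that $P\mapsto M_P$ maps $\bigoplus_{n\leq m}K_n$ bijectively onto the span of the summands of $H^*V_m$.

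Let $\M_n$ be the monoid of $n\times n$ matrices over $\Fp$. The functor $\Hom_{\M_n}(-,H^*V_n)$ is a contravariant equivalence from finitely generated projective $\Fp[\M_n]$-modules to finite sums of summands of $H^*V_n$ (\cite{AGM85}, \cite{HK88}). Under it, $M_P$ corresponds to $\Ind_{\GL_n}^{\M_n}P$. The module $H^*V_{n-1}$ corresponds to $\Fp[\M_n]\epsilon$, where $\epsilon$ is an idempotent matrix of rank $n-1$.

The projective cover of a simple $\M_n$-module $\rho$ is a summand of $\Fp[\M_n]\epsilon$ exactly when $\epsilon\rho\neq0$. If $\epsilon\rho=0$, then all singular matrices annihilate $\rho$, and $\rho$ is a simple $\GL_n$-module. So the indecomposable summands of $H^*V_n$ that do not occur in $H^*V_{n-1}$ are indexed by the simple $\GL_n$-modules. Call them $L_\rho$.

Let $P_\rho$ be the projective cover of $\rho$ as a $\GL_n$-module. The multiplicity of $L_{\rho'}$ in $M_{P_\rho}$ is $\dim\Hom_{\GL_n}(P_\rho,\rho')$, which is $1$ for $\rho'=\rho$ and $0$ otherwise. Hence $M_{P_\rho}$ is the direct sum of $L_\rho$ and of summands of $H^*V_{n-1}$. The map is thus unitriangular, and the corollary follows from Theorem \ref{main}.\qed

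\section{Characters at elliptic elements}

\subsection{Proof of Theorem \ref{elliptic}}
The Brauer lifts of the eigenvalues of an elliptic element are $\zeta,\zeta^q,\dots,\zeta^{q^{n-1}}$, for a root $\zeta$ of $\Psi_n$. The ring $A_n$ embeds in the ring of functions on these roots. So restriction to the elliptic classes is the ring map
\[
\beta\colon R_n\to A_n^{C_n},\qquad e_i\mapsto e_i(x,x^q,\dots,x^{q^{n-1}}).
\]
An elliptic element stabilizes no proper nonzero subspace, so $\beta(D_n)=0$. Since Brauer characters span the class functions, the image $\Gamma$ of $\beta$ has rank $N_n$. By Theorem \ref{main} and Proposition \ref{steinberg}, $R_n/D_n$ is free of rank $N_n$. Hence $\beta$ induces an isomorphism $R_n/D_n\cong\Gamma$.

The generator $x$ of $A_n$ is a root of $\prod_{i<n}(T-x^{q^i})\in\Gamma[T]$. So $1,x,\dots,x^{n-1}$ span $A_n$ over $\Gamma$. As $A_n$ has rank $nN_n$ over $\Z$, they form a $\Gamma$-basis. In particular $A_n/\Gamma$ is torsion-free. The group $A_n^{C_n}$ contains $\Gamma$ and has the same rank, so $\Gamma=A_n^{C_n}$.

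By \eqref{Stvalue}, $\St_n$ takes the constant value $(-1)^{n-1}$ on elliptic elements. The statement about $Q_nK$ follows from Proposition \ref{steinberg}. Finally, a homogeneous family in a graded polynomial ring is a system of polynomial generators exactly when it gives a basis of the indecomposables.\qed

\subsection{Proof of Corollary \ref{induction}}
Part (1) is the injectivity of $Q_nK\to A_n^{C_n}$.

For (2), the multiplication map $\bigoplus_{0<a<n}K_a\otimes K_{n-a}\to K_n$ has torsion-free cokernel. By the Smith normal form, so does its transpose, the restriction map $R_n\to\bigoplus_aR_a\otimes R_{n-a}$. The given function defines an element of the target. This element lies in the complex span of the image, because any extension of the function to a class function is a complex combination of Brauer characters. It therefore lies in the image. Every non-elliptic semisimple class meets one of the subgroups $L$, so any preimage is an extension as required.

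For (3), consider the $\Gamma$-linear surjection $A_n\to\Gamma$ that takes the coefficient of $x^{n-1}$ in the basis $1,\dots,x^{n-1}$. It kills $x^k$ for $k<n-1$. It sends $x^{n-1+j}$ to $\beta(h_j)$, because the two sequences satisfy the same linear recurrence with the same initial values. The powers $x^k$ with $k<nN_n$ span $A_n$ over $\Z$. So the $\beta(h_j)$ with $0\leq j\leq n(N_n-1)$ span $\Gamma$, and $h_j$ is the class of $S^jV_n$.\qed

\subsection{The examples}\label{examples:subsection}
Let $q=2$. For $n=1,2$ we have $A_n^{C_n}=\Z$. For $n=3$ we have $\Psi_3=\Phi_7$, and $A_3^{C_3}$ is the ring of integers of $\Q(\sqrt{-7})$. It has basis $1$ and $\beta(e_1)=(-1+\sqrt{-7})/2$.

For $n=4$ we have $\Psi_4=\Phi_5\Phi_{15}$. The ring $A_4^{C_4}$ embeds in $\Z\times\Z[\eta]$, where $\eta=(1+\sqrt{-15})/2$. The embedding is not surjective, because $\Phi_5$ and $\Phi_{15}$ have a common factor modulo $3$. The images of $1,e_1,e_2$ are $(1,1)$, $(-1,\eta)$ and $(1,-2)$. They span a subgroup of index $3$, which must therefore be $A_4^{C_4}$. This proves Examples \ref{examples}.

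We turn to Remark \ref{tori}. A maximal torus not conjugate to $\mathbb F_{q^n}^\times$ lies in a proper Levi subgroup, so the modules induced from it are decomposable elements of $K$. The modules induced from the characters of $\mathbb F_{q^n}^\times$ restrict to the elements $\sum_{i<n}x^{kq^i}$ of $A_n^{C_n}$. Their span is the image of the trace of $C_n$, which has finite index.

For $q=2$ and $n=6$, the polynomial $\Phi_9$ divides $\Psi_6$. At a primitive ninth root of unity all these traces lie in $3\Z$. So their span does not contain $1$, and $\St_6$ is not in the subring generated by modules induced from tori.

\section{Other polynomial maps, proof of \ref{symplectic}}

\begin{thm}\label{general}
Let $\varphi\in\Z[x]$ be monic of degree $q\geq2$. Then $K(\varphi)$ is a polynomial ring with $\frac1n\sum_{k\mid n}\mu(n/k)q^k$ generators in degree $n$.
\end{thm}

The proof of Theorem \ref{main} used the Steinberg module to bound the indecomposables by $R_n/I_n$. For a general polynomial, Gorenstein duality plays this role.

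\begin{lem}\label{gorenstein}
Let $\psi\in\Z[x]$ be monic of degree at least $2$, and let $z$ be a fixed point of $\psi$ in an algebraically closed field $F$. Then
\[
\dim_FQ_nK(\psi;z)\leq\dim_FR_n(\psi;z)/I_n(\psi)R_n(\psi;z).
\]
\end{lem}

\begin{proof}
We take coefficients in $F$. Let $J\subset\Sy_n$ be the ideal defining $R_n(\psi)$. The dual of $Q_nK(\psi)$ is the intersection $\Pi$ of the kernels of the $\Delta_{a,b}$ with $a+b=n$ and $a,b>0$. We first show that $I_n(\psi)\Pi=0$.

Put $f=\prod_{i\leq a}(T-x_i)$ and $g=\prod_{j>a}(T-x_j)$. The kernel of $\Sy_{a,b}\to R_a(\psi)\otimes R_b(\psi)$ is generated by the coefficients of $U=\psi_*f-f$ and $W=\psi_*g-g$. These polynomials have degrees less than $a$ and $b$, and
\[
\psi_*(fg)-fg=U\cdot\psi_*g+f\cdot W.
\]
The coefficients of the left-hand side generate $J$. The right-hand side is obtained from the coefficients of $U$ and $W$ by the Sylvester matrix of $f$ and $\psi_*g$. Its determinant is, up to sign,
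\[
\varrho=\prod_{i\leq a<j}(x_i-\psi(x_j)).
\]
By Cramer's rule, $\varrho u\in J\Sy_{a,b}$ for every $u\in\Sy_n$ representing an element of $\Pi$.

Now $\tau_a(h)=\partial(\varrho h)$, where $\partial\colon\Sy_{a,b}\to\Sy_n$ is the $\Sy_n$-linear map that divides by $\prod_{i\leq a<j}(x_i-x_j)$ and sums over the subsets $A$. Hence $u\,\tau_a(h)=\partial(\varrho uh)\in J$, as claimed.

Localizing, we see that the dual of $Q_nK(\psi;z)$ lies in the annihilator of $I_n(\psi)$ in $R_n(\psi;z)$. By Lemma \ref{free} this ring is a finite-dimensional complete intersection, hence Gorenstein. In such a ring, the dimension of the annihilator of an ideal is the codimension of the ideal.
\end{proof}

\subsection{Proof of Theorem \ref{general}}
Lemma \ref{gorenstein} and Proposition \ref{bound} give \eqref{star} for every iterate of $\varphi$ and each of its fixed points. Apply Lemma \ref{sum} to the set of all periodic points in $F$. Since $\varphi^{\circ k}(x)-x$ has degree $q^k$, we get
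\[
\dim_F(F\otimes Q_nK(\varphi))\leq\nu_n:=\frac1n\sum_{k\mid n}\mu(n/k)q^k.
\]
By Lemma \ref{free}, the Hilbert series of $K(\varphi)$ is $1/(1-qt)=\prod_n(1-t^n)^{-\nu_n}$. Lemma \ref{count} completes the proof.\qed

\subsection{Proof of Theorem \ref{symplectic}}
Let $\varphi\in\Z[x]$ be the monic polynomial of degree $q$ with $\varphi(w+w^{-1})=w^q+w^{-q}$. The character ring of the algebraic group $\Sp_{2n}$ is $\Sy_n$, with $x_i=w_i+w_i^{-1}$, where the $w_i^{\pm1}$ are the weights of the natural module.

The eigenvalues of an element of $\Sp_{2n}(\Fq)$ are permuted by the $q$-th power map. So restriction to the finite group defines a ring map from $R_n(\varphi)$ to the Grothendieck ring of $\Fq[\Sp_{2n}(\Fq)]$-modules. By Steinberg's theorem this map is surjective and its target has rank $q^n$. By Lemma \ref{free} it is an isomorphism.

Restriction to $\Sp_{2a}(\Fq)\times\Sp_{2b}(\Fq)$ corresponds to $\Delta_{a,b}$. As in \eqref{dual}, the ring of projectives is therefore $K(\varphi)$, and Theorem \ref{general} applies.\qed

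\end{document}
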